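\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\GL}{\mathrm{GL}_1}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\LS}{L_{K(1)}\mathbb{S}}
\newcommand{\uku}{\underline{ku}}
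\newcommand{\uko}{\underline{ko}}

\begin{document}

\title[Higher associativity of $2$-primary Moore spectra]{The higher associativity of $2$-primary Moore spectra as Thom spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $k\geq 2$ the mod $2^k$ Moore spectrum has a Thomified $\mathsf{A}_n$-structure exactly when $n\leq 2^k-2$, which settles the case $p=2$ left open by Bhattacharya and Kitchloo. To make up for the failure of the real stable Adams conjecture at $2$, we glue the complex one to the real $J$-homomorphism, and use that real $K$-theory classes on $\CP^{2m}$ are realifications.
\end{abstract}


\maketitle

\section{Introduction}

Associativity in homotopy theory comes in degrees. Stasheff's $\A_n$-structures \cite{Sta} lead from a unital multiplication at $n=2$, through homotopy associativity at $n=3$, to a fully coherent multiplication at $n=\infty$. A standard way to obtain such structures on a spectrum is to present it as a Thom spectrum, because the Thom spectrum of an $\A_n$-map is an $\A_n$-algebra. The smallest examples are the Moore spectra $M(p^k)$. Every $p$-adic unit $u$ determines a map
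\[f_u\colon S^1\rightarrow B\GL(\Sph_p),\]
whose Thom spectrum is the cofibre of $1-u$. This is $M(p^k)$ when $u-1$ has valuation $k$. One says that $M(p^k)$ admits a \emph{Thomified} $\A_n$-structure if $f_u$ is an $\A_n$-map for some such $u$ \cite{Bha,BK}.

Bhattacharya \cite{Bha} showed that every finite $n$ is reached once $k$ is large enough, and Bhattacharya and Kitchloo \cite{BK} then determined the exact height at odd primes: $M(p^k)$ admits a Thomified $\A_n$-structure if and only if $n<p^k$. At the prime $2$ their construction gives Thomified $\A_n$-structures for $n<2^{k-1}$, and the exact height was left open. In this paper we determine it.

\begin{theorem}\label{thm_main}
Let $u\neq 1$ be a $2$-adic unit, let $k$ be the valuation of $u-1$, and let $n\geq 2$.
\begin{enumerate}
\item The map $f_u\colon S^1\rightarrow B\GL(\Sph_2)$ is an $\A_n$-map if and only if $n\leq 2^k-2$.
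\item The same condition is necessary and sufficient for the composite $S^1\rightarrow B\GL(\LS)$ to be an $\A_n$-map.
\item Let $k\geq 2$. For every $\A_{2^k-2}$-structure on $f_u$, Rezk's logarithm sends the obstruction to extending it by one step to the element of order two in $\pi_{2^{k+1}-5}\LS\cong\Z/8$.
\end{enumerate}
In particular, $M(2^k)$ admits a Thomified $\A_n$-structure if and only if $n\leq 2^k-2$.
\end{theorem}

Thus the heights of $M(4)$, $M(8)$, $M(16),\dots$ are $2,6,14,\dots$. They are twice the known lower bounds, and one less than the odd-primary formula would predict. The theorem concerns only those multiplications which come from the Thom construction. For instance, $M(4)$ has a homotopy associative multiplication \cite{Oka} and $M(8)$ has an $\A_\infty$-structure \cite{Bur}. By Theorem~\ref{thm_main}, the former is not Thomified, and the latter is not Thomified even as an $\A_7$-structure.

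The proof has two halves. An $\A_n$-structure on $f_u$ is a map of spectra $\Sigma^{-2}\CP^n\rightarrow\gl\Sph_2$ which restricts to $u$ on the bottom cell. The complex stable Adams conjecture produces such a map from any complex $K$-theory class that is fixed by the Adams operation $\psi^5$. We show that it is enough for the \emph{realification} of the class to be fixed. This saves a factor of two, and for even $n$ nothing further is lost, since every self-conjugate class is then the sum of a class and its conjugate. In the opposite direction, Rezk's logarithm turns an $\A_n$-structure into a real $K$-theory class. For $n\equiv 3\pmod 4$ this class extends over one more cell for free, and so it has to satisfy the integrality condition that belongs to $n+1$.

\paragraph{\textbf{Outline}}
Section~\ref{sec_units} translates the problem into one about maps of spectra and recalls the logarithm. Section~\ref{sec_K} treats the $K$-theory of complexes built from the cofibre of $\eta$, and glues the stable Adams conjecture to the real $J$-homomorphism (Proposition~\ref{prop_glue}). Section~\ref{sec_proof} determines the effect on $\pi_0$ of all maps from such complexes to $\gl\Sph_2$ (Theorem~\ref{thm_wood}) and deduces Theorem~\ref{thm_main}.

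\paragraph{\textbf{Related Work}}
The reduction to an extension problem over $\CP^n$ is due to Bhattacharya \cite{Bha}. The idea of solving it with the stable Adams conjecture is due to Bhattacharya and Kitchloo \cite{BK}. The conjecture was first treated by Friedlander, and we use it in the form proved in the erratum \cite{BKe}; see also \cite{Fri23,Fri26}. A comparison of real and complex $K$-theory of projective spaces, similar to the one below, occurs in Adams and Walker's work on complex Stiefel manifolds \cite{AW}. Multiplications on Moore spectra that are not Thomified are constructed by Burklund \cite{Bur} with entirely different methods.

\paragraph{\textbf{Future work}}
One may ask the same question about partially commutative structures on $f_u$. The projective spaces are then replaced by finite pieces of the spaces $K(\Z,m)$ for $m\geq 3$. These have cells of both parities, so Theorem~\ref{thm_wood} does not apply to them, although Proposition~\ref{prop_glue} does.

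\paragraph{\textbf{Possible alternative approaches}}
It is tempting to repeat the odd-primary argument with real $K$-theory throughout. This would require a null-homotopy of $J\circ(\psi^3-1)$ as a map of spectra defined on $ko$. There is none, since by a theorem of Madsen \cite{Mad} no $2$-local solution $BSO\rightarrow G/O$ of the Adams conjecture is even an $H$-map. We only ever use the null-homotopy on the complex side.

\section{Thom spectra and the units of the sphere}\label{sec_units}

Section~\ref{sec_prelim} fixes notation and recalls Stasheff's criterion together with some $K$-theory. Section~\ref{sec_log} uses the logarithm to attach an integrality condition to every map into $\gl\Sph_2$.

\subsection{Preliminaries}\label{sec_prelim}

\begin{notation}
Subscripts $2$ and $(2)$ denote completion and localisation at $2$, and $v$ is the $2$-adic valuation. We identify pointed spaces with their suspension spectra and put
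\[X_n:=\Sigma^{-2}\CP^n.\]
This spectrum has one cell in each of the dimensions $0,2,\dots,2n-2$, and the bottom cell identifies $\pi_0X_n$ with $\Z$. For an $\E_\infty$-ring $R$ we write $\gl R$ for its spectrum of units and $\pic R$ for its Picard spectrum, so that $\tau_{\geq 1}\pic R\simeq\Sigma\gl R$.
\end{notation}

\paragraph{\textbf{$\A_n$-maps}}
By Stasheff's criterion \cite[Chapter 8]{Sta}, a map $G\rightarrow H$ of connected topological monoids is an $\A_n$-map if and only if the associated map $\Sigma G\rightarrow BH$ extends over the $n$-th projective space of $G$. For $G=S^1$ this projective space is $\CP^n$, and for $H=B\GL(R)$ we have $BH=\Omega^\infty\Sigma^2\gl R$. We may therefore work with the following definition, as in \cite{Bha,BK}.

\begin{definition}\label{def_An}
Let $R$ be an $\E_\infty$-ring and $u\in\pi_0\gl R$. An \emph{$\A_n$-structure} on the map $f_u\colon S^1\rightarrow B\GL(R)$ is a map of spectra $\varphi\colon X_n\rightarrow\gl R$ that restricts to $u$ on the bottom cell. Its \emph{obstruction} $o(\varphi)\in\pi_{2n-1}\gl R$ is the composite of $\varphi$ with the attaching map of the top cell of $X_{n+1}$.
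\end{definition}

An $\A_n$-structure restricts to an $\A_m$-structure for all $m\leq n$. It extends to an $\A_{n+1}$-structure if and only if its obstruction vanishes.

\paragraph{\textbf{$K$-theory}}
Let $c\colon KO\rightarrow KU$ and $r\colon KU\rightarrow KO$ be complexification and realification, let $\beta\in\pi_2KU$ be the Bott class, and let $\psi^{-1}$ be conjugation. We recall from \cite[\S1]{Bou90} the relations
\begin{equation}\label{equ_cr}
rc=2,\qquad cr=1+\psi^{-1},\qquad \psi^{-1}\beta=-\beta,
\end{equation}
and Wood's cofibre sequence
\begin{equation}\label{equ_wood}
\Sigma KO\xrightarrow{\ \eta\ }KO\xrightarrow{\ c\ }KU\xrightarrow{\ r\beta^{-1}}\Sigma^2KO.
\end{equation}
In particular $KO\wedge C\eta\simeq KU$, where $C\eta=S^0\cup_\eta e^2$. We also use the fibre sequence \cite[\S4]{Bou79}
\begin{equation}\label{equ_K1}
\LS\longrightarrow KO_2\xrightarrow{\ \psi^3-1\ }KO_2.
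\end{equation}
The unit map $\iota\colon\LS\rightarrow KU_2$ thus factors through $c$, and it satisfies $\psi^3\iota=\iota$.

We call a spectrum $X$ \emph{even} if it has finitely many cells, all of even non-negative dimension. In this case $\pi_0X$ and $KU^0(X)$ are free abelian groups, $KU_2^0(X)=KU^0(X)\otimes\Z_2$, and the Chern character
\[\ch=(\ch_j)_{j\geq 0}\colon KU_2^0(X)\rightarrow\bigoplus_{j\geq 0}H^{2j}(X;\Q_2)\]
is injective. It satisfies $\ch_j(\psi^ma)=m^j\ch_j(a)$ for all odd integers $m$. We identify $H^0(X;\Q_2)$ with $\mathrm{Hom}(\pi_0X,\Q_2)$, so that $\ch_0(a)$ is the map that $a\colon X\rightarrow KU_2$ induces on $\pi_0$.

\begin{definition}
Let $X$ be even. A class $a\in KU_2^0(X)$ is \emph{pure} if $\ch_j(a)=0$ for all $j>0$. An element $\lambda\in H^0(X;\Q_2)$ is \emph{$K$-integral} if $\lambda=\ch_0(a)$ for a pure class $a$.
\end{definition}

\begin{lemma}\label{lemma_CP}
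An element $\lambda\in H^0(X_n;\Q_2)=\Q_2$ is $K$-integral if and only if $v(\lambda)\geq\lfloor\log_2n\rfloor$.
\end{lemma}
\begin{proof}
Bott periodicity identifies $KU_2^0(X_n)$ with $x\Z_2[x]/(x^{n+1})$, where $1+x$ is the class of the tautological line bundle. The Chern character substitutes $e^t-1$ for $x$, and $t^{j+1}$ spans $H^{2j}(X_n;\Q_2)$. The only rational class with Chern character $\lambda t$ is therefore
\[\lambda\log(1+x)=\sum_{i=1}^n(-1)^{i-1}\frac{\lambda}{i}\,x^i.\]
Its coefficients lie in $\Z_2$ if and only if $v(\lambda)\geq v(i)$ for all $i\leq n$.
\end{proof}

\subsection{The logarithm}\label{sec_log}

We need the following case of Rezk's formula.

\begin{theorem}[{\cite[\S1.7 and Theorem 1.9]{Rez}}]\label{thm_rezk}
There is a map of spectra $\ell_R\colon\gl R\rightarrow L_{K(1)}R$, natural in the $\E_\infty$-ring $R$. For $R=KU_2$ its effect on $\pi_0$ is
\[\Z_2^\times\rightarrow\Z_2,\qquad u\mapsto\tfrac12\log\bigl(u^2/\psi^2(u)\bigr)=\tfrac12\log u.\]
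\end{theorem}

We write $\ell$ for $\ell_R$ when $R$ is $\Sph_2$ or $\LS$. Recall that $\frac12\log$ restricts to an isomorphism of $\Z_2$-modules $1+4\Z_2\rightarrow 2\Z_2$, and that
\begin{equation}\label{equ_val}
v(\tfrac12\log u)=v(u-1)-1\qquad\text{for }u\in1+4\Z_2.
\end{equation}

\begin{lemma}\label{lemma_log}
Let $X$ be even.
\begin{enumerate}
\item For every map $g\colon X\rightarrow\LS$ the class $\iota g\in KU_2^0(X)$ is pure.
\item Let $R$ be $\Sph_2$ or $\LS$, let $\varphi\colon X\rightarrow\gl R$ be a map, and let $u\colon\pi_0X\rightarrow\pi_0\gl KU_2=\Z_2^\times$ be the induced homomorphism. Then $\ch_0(\iota\ell\varphi)=\frac12\log u$. In particular, $\frac12\log u$ is $K$-integral.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $\iota g$ is fixed by $\psi^3$, so $(3^j-1)\ch_j(\iota g)=0$ for all $j$. This gives Part (1). By naturality, $\iota\ell$ is the composite of $\gl R\rightarrow\gl KU_2$ with $\ell_{KU_2}$. Part (2) thus follows from Theorem~\ref{thm_rezk} and Part (1).
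\end{proof}

\section{Real and complex $K$-theory and the $J$-homomorphism}\label{sec_K}

This section supplies the means to construct maps into $\gl\Sph_2$. In Section~\ref{sec_wood} we single out a class of even spectra whose real $K$-theory is determined by conjugation on their complex $K$-theory. In Section~\ref{sec_glue} we show how to turn a complex class into a map to the units, assuming only a condition in real $K$-theory.

\subsection{Wood complexes}\label{sec_wood}

\begin{definition}
A \emph{Wood complex} is a spectrum $X$ with a finite filtration $0=F_0\rightarrow F_1\rightarrow\dots\rightarrow F_m=X$ in which every cofibre $F_i/F_{i-1}$ has the form $\Sigma^{2j}C\eta$ for some $j\geq0$.
\end{definition}

Wood complexes are even.

\begin{example}\label{exple_CP}
The spectrum $X_n$ is a Wood complex whenever $n$ is even. Indeed, $X_{2j+2}/X_{2j}$ has two cells, of dimensions $4j$ and $4j+2$. They are attached by $\eta$, because $\mathrm{Sq}^2(t^{2j+1})=t^{2j+2}$ in $H^*(\CP^\infty;\mathbb{F}_2)$.
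\end{example}

The following consequences of Wood's sequence are standard.

\begin{lemma}\label{lemma_wood}
Let $X$ be a Wood complex.
\begin{enumerate}
\item We have $\pi_1X=0$.
\item The group $KO^i(X)$ vanishes for odd $i$ and is free abelian of finite rank for even $i$. The map $c\colon KO^i(X)\rightarrow KU^i(X)$ is injective, and remains so after localisation or completion at $2$.
\item Every $a\in KU^0(X)$ with $\psi^{-1}a=a$ has the form $a=crf$ for some $f\in KU^0(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds for each $\Sigma^{2j}C\eta$ with $j\geq0$, and hence for $X$ by induction along the filtration.

The dual of $C\eta$ is $\Sigma^{-2}C\eta$, so $KO^i(\Sigma^{2j}C\eta)\cong\pi_{2j+2-i}KU$. This group is $0$ for odd $i$ and $\Z$ for even $i$. The first assertion of Part (2) follows by induction along the filtration, and the second follows from $rc=2$.

For Part (3), the relations (\ref{equ_cr}) give
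\[cr\beta^{-1}a=(1+\psi^{-1})(\beta^{-1}a)=\beta^{-1}(a-\psi^{-1}a)=0.\]
Thus $r\beta^{-1}a=0$ by Part (2), and by (\ref{equ_wood}) we have $a=cb$ for some $b\in KO^0(X)$. The same cofibre sequence yields the exact sequence
\[KU^0(X)\xrightarrow{\ r\ }KO^0(X)\xrightarrow{\ \eta\ }KO^{-1}(X)=0.\]
Hence $b=rf$ for some $f$.
\end{proof}

\subsection{Gluing the Adams conjecture to the real $J$-homomorphism}\label{sec_glue}

One-point compactification is a symmetric monoidal functor from real vector spaces to invertible spectra. It induces the real $J$-homomorphism $J_{\mathbb{R}}\colon ko\rightarrow\pic\,\Sph_{(2)}$. The complex $J$-homomorphism is $J_{\mathbb{C}}=J_{\mathbb{R}}\circ r$.

\begin{notation}
We localise $ko$ and $ku$ in positive degrees only, and set
\[\uko:=ko_{(2)}\times_{H\Z_{(2)}}H\Z,\qquad\uku:=ku_{(2)}\times_{H\Z_{(2)}}H\Z.\]
Realification and the Adams operation $\psi^5$ induce maps $r\colon\uku\rightarrow\uko$ and $\psi^5\colon\uku\rightarrow\uku$. We put $\theta:=\psi^5-1$ and write $C\theta$ for its cofibre.
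\end{notation}

\begin{remark}\label{rem_underline}
Both $J$-homomorphisms extend uniquely up to homotopy to these localisations. Indeed, let $Q$ be the cofibre of $ko\rightarrow\uko$ or of $ku\rightarrow\uku$. Its homotopy groups are odd torsion groups in degrees $\geq2$. The spectrum $\tau_{\geq2}\pic\,\Sph_{(2)}$ is $2$-local, and $\pi_1\pic\,\Sph_{(2)}=\Z_{(2)}^\times$ has no odd torsion. Hence all maps from $Q$ to $\pic\,\Sph_{(2)}$ or to its suspension are null. In particular, the equation $J_{\mathbb{C}}=J_{\mathbb{R}}\circ r$ continues to hold on $\uku$.

The fibre of $\uko\rightarrow ko_{(2)}$ is concentrated in degree $-1$. So if $X$ is finite and connective, then $[X,\uko]$ is a subgroup of $[X,ko_{(2)}]=KO^0(X)_{(2)}$. Moreover, every class in $KU^0(X)=[X,ku]$ determines a map $X\rightarrow\uku$.
\end{remark}

The map $\theta$ is zero on $\pi_0$ and is multiplication by $4$ on $\pi_2$. The boundary map is therefore an isomorphism $\pi_1C\theta\cong\pi_0\uku=\Z$, and $\pi_2C\theta\cong\Z/4$. The following is the $2$-local complex stable Adams conjecture for the operation $\psi^5$.

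\begin{theorem}[{\cite[main theorem]{BKe}}]\label{thm_adams}
The map $J_{\mathbb{C}}\colon\uku\rightarrow\pic\,\Sph_{(2)}$ extends to a map of spectra $j\colon C\theta\rightarrow\pic\,\Sph_{(2)}$ which sends a generator $\gamma$ of $\pi_1C\theta\cong\Z$ to $5\in\Z_{(2)}^\times=\pi_1\pic\,\Sph_{(2)}$.
\end{theorem}

We first record the well-known action of $\eta$ on units.

\begin{lemma}\label{lemma_eta}
Let $u\in\Z_2^\times=\pi_0\gl\Sph_2$. Then $\eta\cdot u\in\pi_1\gl\Sph_2\cong\Z/2$ vanishes if and only if $u\equiv1\pmod4$.
\end{lemma}
\begin{proof}
The homomorphism $u\mapsto\eta\cdot u$ vanishes on squares, so it is determined by its values on $-1$ and $5$. We compute them in $\pi_2\pic\,\Sph_{(2)}\cong\Z/2$. We have $-1=J_{\mathbb{R}}(\eta)$, and so $\eta\cdot(-1)=J_{\mathbb{R}}(\eta^2)$. This is non-zero, as $J\colon\pi_1O\rightarrow\pi_1\Sph$ is an isomorphism. Next, $\eta\cdot5=j(\eta\gamma)$. The element $\eta\gamma\in\pi_2C\theta\cong\Z/4$ is killed by $2$, and is therefore divisible by $2$. Its image in $\Z/2$ vanishes.
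\end{proof}

Theorem~\ref{thm_adams} gives a map to the units for each $f\colon X\rightarrow\uku$ with $\theta f=0$. The next proposition weakens this hypothesis to $r\theta f=0$.

\begin{proposition}\label{prop_glue}
Let $X$ be a connective spectrum, and let $f\colon X\rightarrow\uku$ be a map such that $r\theta f\colon X\rightarrow\uko$ is null. Let $f_0\colon\pi_0X\rightarrow\Z$ be the homomorphism induced by $f$. Then there is a map $\varphi\colon X\rightarrow\gl\Sph_{(2)}$ such that
\[\varphi_*(z)\in\{5^{f_0(z)},-5^{f_0(z)}\}\qquad\text{for all }z\in\pi_0X.\]
\end{proposition}
\begin{proof}
Let $P$ be the cofibre of $r\theta$. There is a map of cofibre sequences
\[\xymatrix{
\uku\ar[r]^{\theta}\ar@{=}[d] & \uku\ar[r]\ar[d]_{r} & C\theta\ar[r]\ar[d]^{s} & \Sigma\uku\ar@{=}[d]\\
\uku\ar[r]^{r\theta} & \uko\ar[r]^{i} & P\ar[r]^{\partial} & \Sigma\uku
}\]
whose middle square is a pushout. The restriction of $j$ to $\uku$ is $J_{\mathbb{C}}=J_{\mathbb{R}}\circ r$. We hence obtain a map $e\colon P\rightarrow\pic\,\Sph_{(2)}$ with $es=j$ and $ei=J_{\mathbb{R}}$.

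Since $\pi_1\uku=0$ and $r\theta$ vanishes on $\pi_0$, the bottom row gives an exact sequence
\[0\rightarrow\pi_1\uko\xrightarrow{\ i\ }\pi_1P\xrightarrow{\ \partial\ }\Z\rightarrow0.\]
Put $\epsilon:=\partial(s\gamma)\in\{1,-1\}$. Every $w\in\pi_1P$ differs from $\epsilon\,\partial(w)\cdot s\gamma$ by an element of $\{0,i\eta\}$. As $e(s\gamma)=5$ and $e(i\eta)=-1$, we find
\begin{equation}\label{equ_e}
e(w)=\pm5^{\epsilon\,\partial(w)}.
\end{equation}
By assumption $r\theta(\epsilon f)$ is null, so $\Sigma(\epsilon f)$ lifts along $\partial$ to a map $g\colon\Sigma X\rightarrow P$. The spectrum $\Sigma X$ has no homotopy below degree $1$, and so $eg$ factors through $\tau_{\geq1}\pic\,\Sph_{(2)}=\Sigma\gl\Sph_{(2)}$. Let $\varphi$ be the desuspension of this factorisation. Its effect on $\pi_0$ is as stated by (\ref{equ_e}).
\end{proof}

\section{Proof of the Main Theorem}\label{sec_proof}

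We now show that on Wood complexes the construction of Section~\ref{sec_K} realises everything that the conditions of Lemmas~\ref{lemma_log} and~\ref{lemma_eta} allow. This decides Theorem~\ref{thm_main} for even $n$. We then treat the one remaining value $n=2^k-1$.

\subsection{Wood complexes and even heights}

\begin{theorem}\label{thm_wood}
Let $X$ be a Wood complex. A homomorphism $u\colon\pi_0X\rightarrow\Z_2^\times$ is induced by a map $X\rightarrow\gl\Sph_2$ if and only if
\begin{enumerate}
\item $u$ takes values in $1+4\Z_2$, and
\item $\frac12\log u\in H^0(X;\Q_2)$ is $K$-integral.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $u$ is induced by $\varphi$. For $z\in\pi_0X$ we have $\eta\cdot u(z)=\varphi_*(\eta z)=0$, because $\pi_1X=0$. Thus Condition (1) holds by Lemma~\ref{lemma_eta}. Condition (2) holds by Lemma~\ref{lemma_log}.

For the converse, let $\Lambda\subseteq H^0(X;\Q_2)$ be the set of all elements $\frac12\log\varphi_*$ for maps $\varphi\colon X\rightarrow\gl\Sph_2$. The logarithm is injective on $1+4\Z_2$, and we have just seen that every $\varphi_*$ takes values there. It therefore suffices to show that $\Lambda$ contains all $K$-integral elements.

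The homotopy groups of $\gl\Sph_2$ are $\Z_2^\times\cong\Z/2\times\Z_2$ and finite $2$-groups, so this spectrum is $2$-complete. It follows that $[X,\gl\Sph_2]$ is a $\Z_2$-module, and that $\Lambda$ is a $\Z_2$-submodule of $H^0(X;\Q_2)$. The pure classes form the kernel of $(\ch_j)_{j>0}$. As $\Z_2$ is flat over $\Z$, they are spanned over $\Z_2$ by the pure classes that lie in $KU^0(X)$. We are left to show that $\ch_0(a)\in\Lambda$ for every pure $a\in KU^0(X)$.

Such a class $a$ is fixed by $\psi^{-1}$ and by $\psi^5$, since the Chern character is injective. By Lemma~\ref{lemma_wood}(3) we can write $a=crf$ with $f\in KU^0(X)$. Then $\ch_0(a)=2f_0$, where $f_0=\ch_0(f)$. The operations $\psi^{-1}$ and $\psi^5$ commute, and so in $KU^0(X)_{(2)}$ we compute
\[c(r\theta f)=(1+\psi^{-1})(\psi^5-1)f=(\psi^5-1)(1+\psi^{-1})f=(\psi^5-1)a=0.\]
By Lemma~\ref{lemma_wood}(2) and Remark~\ref{rem_underline}, the map $r\theta f\colon X\rightarrow\uko$ is null. Proposition~\ref{prop_glue} now gives a map
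\[\varphi\colon X\rightarrow\gl\Sph_{(2)}\rightarrow\gl\Sph_2\]
with $\varphi_*(z)=\pm5^{f_0(z)}$ for all $z$. The sign is always positive, because $\varphi_*$ takes values in $1+4\Z_2$. Consequently
\[\tfrac12\log\varphi_*=\tfrac12\log(5)\,f_0=\tfrac14\log(5)\,\ch_0(a).\]
The factor $\frac14\log(5)$ is a $2$-adic unit by (\ref{equ_val}), and hence $\ch_0(a)\in\Lambda$.
\end{proof}

\begin{corollary}\label{cor_even}
Let $u\neq1$ be a $2$-adic unit with $k=v(u-1)$, and let $n\geq2$ be even. Then $f_u$ has an $\A_n$-structure if and only if $n\leq2^k-2$.
\end{corollary}
\begin{proof}
By Example~\ref{exple_CP}, Theorem~\ref{thm_wood}, Lemma~\ref{lemma_CP} and (\ref{equ_val}), an $\A_n$-structure exists if and only if $k\geq2$ and $k-1\geq\lfloor\log_2n\rfloor$. For $n\geq 2$ this says that $n<2^k$, and $n$ is even.
\end{proof}

\begin{example}\label{exple_witness}
For $n=2^k-2$ the class $f$ in the proof of Theorem~\ref{thm_wood} can be written down, up to an odd multiple. In the notation of Lemma~\ref{lemma_CP}, put $y=x^2/(1+x)=4\sinh^2(t/2)$. We have the classical expansion
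\[\frac{t}{\sinh t}=\sum_{j\geq0}b_jy^j,\qquad b_j=(-1)^j\frac{(j!)^2}{(2j+1)!}.\]
By Kummer's theorem, $-v(b_j)$ is the sum of the binary digits of $j$. Set
\[f=2^{k-2}\,x\sum_{j\geq 0}b_jy^j.\]
Only the terms with $2j+1\leq n$ are non-zero. For these we have $j\leq2^{k-1}-2$, so the digit sum of $j$ is at most $k-2$, and $f$ is $2$-locally integral. Conjugation on $KU^0(X_n)$ sends a series $g(t)$ to $-g(-t)$. Thus
\[f+\psi^{-1}f=2^{k-2}(e^t-e^{-t})\frac{t}{\sinh t}=2^{k-1}t.\]
For instance, the Thomified $\A_6$-structure on $M(8)$ comes from $f=x(2-y/3+y^2/15)$.
\end{example}

\subsection{Odd heights and the obstruction}

Lemma~\ref{lemma_log} alone does not exclude an $\A_{2^k-1}$-structure on $f_u$. For this we use that the logarithm takes values in real $K$-theory.

\begin{proposition}\label{prop_odd}
Let $n\equiv3\pmod4$ and let $g\colon X_n\rightarrow\LS$ be a map. Then $\lambda:=\ch_0(\iota g)$ satisfies $v(\lambda)\geq\lfloor\log_2(n+1)\rfloor$.
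\end{proposition}
\begin{proof}
By (\ref{equ_K1}) we have $\iota g=cb$ for some $b\in KO_2^0(X_n)$. The spectrum $X_{n+1}$ arises from $X_n$ by attaching a cell of dimension $2n$. As $2n-1\equiv5\pmod8$, the group $\pi_{2n-1}KO_2$ vanishes, and $b$ extends to a class $b'\in KO_2^0(X_{n+1})$.

For $j<n$ the restriction $H^{2j}(X_{n+1};\Q_2)\rightarrow H^{2j}(X_n;\Q_2)$ is an isomorphism. Since $\iota g$ is pure by Lemma~\ref{lemma_log}(1), we get $\ch_0(cb')=\lambda$ and $\ch_j(cb')=0$ for $0<j<n$. The class $cb'$ is fixed by $\psi^{-1}$, which multiplies $\ch_n$ by $(-1)^n=-1$. Thus $\ch_n(cb')=0$ as well. So $\lambda$ is $K$-integral on $X_{n+1}$, and Lemma~\ref{lemma_CP} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For Parts (1) and (2) we have to produce an $\A_n$-structure over $\Sph_2$ when $n\leq2^k-2$, and to rule one out over $\LS$ otherwise.

Suppose $k=1$. Then $\eta\cdot u\neq0$ in $\pi_1\gl\Sph_2$ by Lemma~\ref{lemma_eta}. The map $\pi_1\gl\Sph_2\rightarrow\pi_1\gl\LS$ is isomorphic to $\pi_1\Sph_2\rightarrow\pi_1\LS$, which is injective because $\eta$ is detected in $KO_2$. Hence the image of $u$ in $\pi_0\gl\LS$ does not extend over $X_2=C\eta$, as required.

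Suppose $k\geq2$, and put $m=2^k-1$. By Corollary~\ref{cor_even} the map $f_u$ has an $\A_{m-1}$-structure over $\Sph_2$, and thus an $\A_n$-structure for all $n\leq 2^k-2$. Assume that $\varphi\colon X_m\rightarrow\gl\LS$ is an $\A_m$-structure on the composite. By Lemma~\ref{lemma_log}(2) and (\ref{equ_val}), the element $\ch_0(\iota\ell\varphi)=\frac12\log u$ has valuation $k-1$. But $m\equiv3\pmod4$, so Proposition~\ref{prop_odd} shows that its valuation is at least $k$. This contradiction proves Parts (1) and (2).

For Part (3), let $\varphi\colon X_{m-1}\rightarrow\gl\Sph_2$ be an $\A_{m-1}$-structure on $f_u$. Its obstruction has degree $2m-3=2^{k+1}-5$. This is $3$ modulo $8$, and so (\ref{equ_K1}) gives
\[\pi_{2m-3}\LS\cong\Z_2/(3^{m-1}-1)\cong\Z/8.\]
If $\ell(o(\varphi))$ were zero, then $\ell\varphi$ would extend over $X_m$. This again contradicts Proposition~\ref{prop_odd}.

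It remains to show that $2\ell(o(\varphi))=0$, or equivalently that $2\ell\varphi$ extends over $X_m$. We have $v(u^2-1)=k+1$ and $m\leq2^{k+1}-2$. By Part (1) there is an $\A_m$-structure $\varphi'$ on $f_{u^2}$. By Lemma~\ref{lemma_log}, the two maps $2\ell\varphi$ and $\ell\varphi'|_{X_{m-1}}$ have pure images in $KU_2^0(X_{m-1})$, both with $\ch_0=\log u$. These images are therefore equal. Now $X_{m-1}$ is a Wood complex, so by (\ref{equ_K1}) and Lemma~\ref{lemma_wood}(2) both maps
\[[X_{m-1},\LS]\rightarrow KO_2^0(X_{m-1})\xrightarrow{\ c\ }KU_2^0(X_{m-1})\]
are injective. Hence $2\ell\varphi$ is the restriction of $\ell\varphi'$.
\end{proof}

\begin{remark}
For $u\in\Z_{(2)}^\times$, Theorem~\ref{thm_main}(1) also holds with $\Sph_{(2)}$ in place of $\Sph_2$. Indeed, the cofibre of $\gl\Sph_{(2)}\rightarrow\gl\Sph_2$ is the Eilenberg--Mac~Lane spectrum of $\Z_2^\times/\Z_{(2)}^\times$. A map $X_n\rightarrow\gl\Sph_2$ thus lifts to $\gl\Sph_{(2)}$ as soon as its restriction to the bottom cell does.
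\end{remark}

\section*{Closing remarks}

Real $K$-theory enters the answer twice, with opposite effects. If one insists that the complex class itself be fixed by $\psi^5$, then the unit $5^{2^{k-2}}$ has to come from $2^{k-2}\log(1+x)$, which is integral only for $n<2^{k-1}$. Asking this only of its realification replaces the series by $2^{k-1}\log(1+x)$, which is integral for $n<2^k$. On the other hand, a real class on $X_{2^k-1}$ already determines what happens on the next cell, and so the first forbidden denominator $2^k$ is felt one step early. The first effect doubles the range and the second shortens it by one, which gives the height $2^k-2$.

\begin{thebibliography}{Bou90}

\bibitem[AW65]{AW}
J.~F. Adams and G.~Walker, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 81--103.

\bibitem[Bha22]{Bha}
P.~Bhattacharya, \emph{Higher associativity of Moore spectra}, Adv. Math. \textbf{402} (2022), arXiv:1607.02702.

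\bibitem[BK22]{BK}
P.~Bhattacharya and N.~Kitchloo, \emph{The stable Adams conjecture and higher associative structures on Moore spectra}, Ann. of Math. (2) \textbf{195} (2022), 375--420.

\bibitem[BK]{BKe}
P.~Bhattacharya and N.~Kitchloo, \emph{The $p$-local stable Adams conjecture: Erratum}, current version of arXiv:1803.11014.

\bibitem[Bou79]{Bou79}
A.~K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem[Bou90]{Bou90}
A.~K. Bousfield, \emph{A classification of $K$-local spectra}, J. Pure Appl. Algebra \textbf{66} (1990), 121--163.

\bibitem[Bur22]{Bur}
R.~Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787, 2022.

\bibitem[Fri23]{Fri23}
E.~M. Friedlander, \emph{Reformulation of the stable Adams conjecture}, arXiv:2310.14425, 2023.

\bibitem[Fri26]{Fri26}
E.~M. Friedlander, \emph{The stable Adams conjecture}, arXiv:2608.23797, 2026.

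\bibitem[Mad75]{Mad}
I.~Madsen, \emph{On the action of the Dyer--Lashof algebra in $H_*(G)$}, Pacific J. Math. \textbf{60} (1975), 235--275.

\bibitem[Oka84]{Oka}
S.~Oka, \emph{Multiplications on the Moore spectrum}, Mem. Fac. Sci. Kyushu Univ. Ser. A \textbf{38} (1984), 257--276.

\bibitem[Rez06]{Rez}
C.~Rezk, \emph{The units of a ring spectrum and a logarithmic cohomology operation}, J. Amer. Math. Soc. \textbf{19} (2006), 969--1014.

\bibitem[Sta70]{Sta}
J.~Stasheff, \emph{$H$-spaces from a homotopy point of view}, Lecture Notes in Mathematics, no. 161, Springer-Verlag, 1970.

\end{thebibliography}

\end{document}
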